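# Maximal numbers of higher-order exceptional points and their topological invariants in quantum multi-mode systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Dissipation can split a Hermitian degeneracy into several higher-order exceptional points (EPs), each carrying a topological charge. Known invariants assign these charges and constrain their sum, but do not tell how many EPs there can be. We here determine the maximum for every order and every number of modes. A parity-time (PT) symmetric $N$-mode Hamiltonian that depends affinely on $k-1$ real controls has at most $N!/(N-k)!$ topologically protected EPs of order $k$. A passive ring with coherent couplings and a linear loss gradient attains this number. For $k=N$ its EPs are labeled by the $N!$ permutations of the Bloch modes, and the winding number of each is the sign of its permutation. Winding numbers on closed surfaces then reach $N!/2$, the largest value allowed with coherent controls. All these invariants can be extracted from the Ramsey signal of one mode, without postselection or fitting of eigenenergies.

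## I. Introduction

A quantum system that loses energy to its environment evolves, between quantum jumps, under a non-Hermitian (NH) Hamiltonian. Such a Hamiltonian can have exceptional points of order $k$ (EP$k$s), where $k$ eigenenergies and their eigenvectors merge [1]. PT or chiral symmetry reduces the number of real controls needed to reach an EP$k$ to $k-1$ [2].

Han et al. [3] showed that loss splits the degeneracy of a three-mode chain into four EP3s. Using postselected dynamics in a superconducting circuit, they measured the unit winding number [2] of one of them. The winding number has since been extended to EP$N$s of $N$-band systems [4,5] and to EP$k$s with any number of bands [6]. Without symmetry, a degree is now available for every Jordan type [7]. These invariants show that charges cancel over a Brillouin zone, but they do not count the EPs. Upper bounds are known for the Weyl points born from a multifold Hermitian degeneracy [8], and high-order EPs of particular PT-symmetric chains have been located by computer algebra [9]. The *complex* diagonal shifts that make an $N\times N$ matrix nilpotent number $N!$, counted with multiplicity [10]. To our knowledge, it has not been determined how many EP$k$s can be reached with *real* controls, or whether a passive system can reach that number.

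We here answer both questions for all $2\le k\le N$. The upper bound follows from Bézout's theorem, so the main task is to attain it. We construct a lossy ring whose characteristic polynomial is a discrete Wronskian. A theorem of Mukhin, Tarasov and Varchenko [11] on such Wronskians then forces all solutions of the EP conditions to be real. That theorem is the essential outside input. What we add is the ring, the sharp counts, the charges of all the EPs, and a way to measure them. The work is analytical, and the proofs are given in the Supplemental Material.

## II. Results

### A. Bounds on the number of EPs

Consider $N$ modes sharing one excitation, with the Hamiltonian ($\hbar=1$)

$$
H(\lambda)=H^{(0)}+\sum_{m=1}^{k-1}\lambda_mH^{(m)},\qquad \lambda\in\mathbb R^{k-1}. \tag{1}
$$

Affine dependence is natural when the controls are couplings, detunings or loss rates. Some such restriction is needed, since nonlinear reparametrizations can produce arbitrarily large charges [4]. We assume that, for some constant $E_c$, the polynomial

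$$
P(E;\lambda)=\det[E-Z(\lambda)],\qquad Z=H-E_c, \tag{2}
$$

has real coefficients for all real $\lambda$. This holds under PT symmetry up to a uniform loss. Chiral models, including the chain of Ref. [3], are covered on replacing $H$ by $iH$.

A real root of multiplicity at least $k$ is a zero of

$$
\Phi(E,\lambda)=\left(P,\ \partial_EP,\ \dots,\ \partial_E^{k-1}P\right). \tag{3}
$$

The charge $\mathcal W$ of an isolated zero is the degree of $\Phi/\|\Phi\|$ on a small sphere around it [6]. We call the zero *protected* if $\mathcal W\neq0$. For $k=N$, $\mathcal W$ is the resultant winding number of Ref. [4], and for $k=N=3$ it is the invariant measured in Ref. [3], up to a choice of orientation.

Every such model obeys

$$
\sum_{\text{isolated zeros}}|\mathcal W|\le\frac{N!}{(N-k)!}. \tag{4}
$$

If $k=N$ and the controls are coherent, meaning that $H^{(1)},\dots,H^{(N-1)}$ are Hermitian, the winding number on any closed surface avoiding the $N$-fold degeneracies obeys

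$$
|\mathcal W_{\rm surface}|\le N!/2. \tag{5}
$$

Both bounds are proved in Sec. S1. It is also shown there that a chiral three-mode system with coherent controls has at most four protected EP3s. The chain of Ref. [3] is therefore optimal in its own class, and exceeding it requires a different symmetry.

### B. NH multi-mode ring

We take $N$ modes on a ring, with translation-invariant couplings and decay rates $0,\kappa,\dots,(N-1)\kappa$:

$$
H_{\rm NH}=\sum_{j,l=0}^{N-1}J_{j-l}\,a_j^\dagger a_l-\frac{i\kappa}{2}\sum_{j=0}^{N-1}j\,a_j^\dagger a_j . \tag{6}
$$

Here $J_{d+N}=J_d$ and $J_{-d}=J_d^*$. The couplings are equivalent to the real Bloch frequencies $\omega_q=\sum_{d=0}^{N-1}J_de^{-2\pi iqd/N}$, with $q=0,\dots,N-1$. Fixing the common frequency $J_0=0$ leaves $N-1$ real controls.

Set $\eta=\kappa/4$, $E_c=-i(N-1)\eta$ and $\theta_q=\pi q/N$. In the Bloch basis $Z$ is the real matrix (Sec. S2)

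$$
Z=\mathrm{diag}(\omega_q)+\eta K,\qquad K_{qq}=0,\qquad K_{qq'}=\frac1{\sin(\theta_q-\theta_{q'})}. \tag{7}
$$

Our main result consists of three statements, proved in Secs. S3–S5.

**(i) Number of EPs of maximal order.** For every $N\ge2$, $\kappa>0$ and $J_0=0$, there are exactly $N!$ settings of the couplings at which all eigenenergies coincide. Each is an EP$N$ with a single Jordan block. All lie on the sphere $\sum_{d=1}^{N-1}|J_d|^2=(N^2-1)\kappa^2/48$.

**(ii) Topological charges.** Fix real numbers $\nu_0>\dots>\nu_{N-1}$ with zero sum. From each EP$N$ there starts a unique curve of settings, parametrized by $s\ge0$, on which $Z$ has the eigenvalues $s\nu_0,\dots,s\nu_{N-1}$. As $s\to\infty$, $\omega_q/s\to\nu_{w(q)}$ for a permutation $w$. Each permutation labels exactly one EP$N$, and for a suitable orientation of the control space

$$
\mathcal W_w=\operatorname{sgn}w. \tag{8}
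$$

**(iii) EPs of every lower order.** For $2\le k<N$, restrict the controls to

$$
\omega_q=\Delta\,q^k+\sum_{m=1}^{k-1}\lambda_mq^m,\qquad \Delta>0. \tag{9}
$$

For all sufficiently small $\kappa/\Delta>0$, the ring has exactly $N!/(N-k)!$ EP$k$s, each of charge $\pm1$.

Equation (4) is thus sharp for all $k$ and $N$. Equation (5) is sharp as well, since a surface enclosing just the EPs with even $w$ has winding number $N!/2$.

These statements have a simple picture. Without loss, the $N!$ orderings of the Bloch frequencies meet at one $N$-fold degeneracy. The loss splits this point into one EP$N$ for each ordering. In case (iii) the lossless ring has $\binom Nk$ crossings of $k$ levels, and each splits into $k!$ EP$k$s.

All these EPs survive small perturbations that keep $P$ real. If the spectrum is also required to be symmetric under $E\to-E$, the sharp number of EP$N$s becomes $2^nn!$ with $n=\lfloor N/2\rfloor$ (Sec. S6).

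### C. Three- and four-mode realizations

For $N=3$, write $J_1=Je^{i\varphi}$ with $J\ge0$. Then

$$
P=E^3+\left(\kappa^2/4-3J^2\right)E-2J^3\cos3\varphi . \tag{10}
$$

There are six EP3s, at $J=\kappa/(2\sqrt3)$ and $\varphi=\pi/6+m\pi/3$ with $m=0,\dots,5$. The Jacobian of the two coefficients with respect to $(J,\varphi)$ is $-36J^4\sin3\varphi$, so the charges alternate around the circle.

For $\kappa=5\ \mu\text{s}^{-1}$ the required coupling is $J\simeq2\pi\times0.23$ MHz, comparable to the couplings used in Ref. [3]. Triangles with a tunable flux have been built from parametrically coupled superconducting qubits [12]. The additional requirement here is the loss profile $0,\kappa,2\kappa$.

For $N=4$, use units $\eta=1$ and set $u=\omega_0+\omega_2=-\omega_1-\omega_3$, $\alpha=\omega_0\omega_2$ and $\beta=\omega_1\omega_3$. Then

$$
P=E^4+(\alpha+\beta-u^2+10)E^2+u(\alpha-\beta)E+\alpha\beta+\alpha+\beta-2u^2+9 . \tag{11}
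$$

The condition $P=E^4$ has two families of solutions.

- The first has $u=0$ and $\{\alpha,\beta\}=\{-5\pm2\sqrt6\}$. Both values are negative, which gives 8 real settings.
- The second has $\alpha=\beta=1\pm2\sqrt3$ and $u^2=12\pm4\sqrt3$. Here $u^2-4\alpha=8\mp4\sqrt3>0$, which gives 16 real settings.

The total is $24=4!$, in agreement with (i).

### D. Measurement of the winding number

Prepare the lossless mode $j=0$ in $(|0\rangle+|1\rangle)/\sqrt2$ and all other modes in vacuum. Under the full dissipative evolution, jumps included, measure the Ramsey signal

$$
A(t)=2\langle a_0\rangle_t .
$$

For $l=1,\dots,N$, let $\bar A_l$ be its average over waiting times drawn from an exponential distribution of rate $l\kappa/2$. The polynomial $Q(E)=\det(E-H_{\rm NH})=P(E-E_c)$ then satisfies the exact relation (Sec. S7)

$$
\frac{Q\big(i(m+1)\kappa/2\big)}{Q(i\kappa/2)}=\prod_{l=1}^{m}\left(1+\frac Nl\,\bar A_l\right),\qquad m=0,\dots,N. \tag{12}
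$$

These $N+1$ values determine the monic polynomial $Q$ by interpolation. Hence $N$ complex averages per setting, all taken on one mode, give $\Phi$ for every order $k$. No run is discarded, and no multi-mode tomography is needed. The winding number obtained from a surface is exact whenever the reconstruction error in $\Phi$ is smaller than $\|\Phi\|$ at every point of the surface.

All $N!$ EP$N$s produce the same signal,

$$
A(t)=\frac1N\,e^{-(N-1)\kappa t/4}\sum_{m=0}^{N-1}\binom{N}{m+1}\frac{(\kappa t/2)^m}{m!}, \tag{13}
$$

in which the degree of the polynomial displays the size of the Jordan block. At each of them the coalesced eigenstate is entangled across every bipartition that separates mode $0$ from mode $N-1$. For $N=3$ its amplitudes have moduli in the ratio $1:(\sqrt3\pm1):1$, so it is genuinely tripartite entangled.

## III. Discussion

We have shown that the largest number of protected EP$k$s in a PT-symmetric $N$-mode system with $k-1$ affine controls is $N!/(N-k)!$. Neither gain nor tunable loss is needed to attain it. The four EP3s of Ref. [3] become six with the same number of modes and controls, and $N!$ EP$N$s with $N$ modes. Their charges are known exactly and can be read from a single mode.

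The construction needs couplings of all ranges. We have not determined how the precision required in Eq. (12) scales with $N$, nor whether every coalesced state is genuinely $N$-partite entangled. The sharp counts for systems without symmetry, and for chiral systems with coherent controls and $N>3$, are not settled here.

## Supplemental Material

### S1. Winding numbers and upper bounds

We call a zero of $\Phi$ *regular* if its Jacobian is nonzero. Its charge is then the sign of the Jacobian.

A regular zero is an EP of order exactly $k$. If $\partial_E^kP$ vanished there, the column $\partial_E\Phi$ of the Jacobian would vanish. If there were two independent eigenvectors, the adjugate of $E-Z$ would vanish, and so would the row $dP$.

**Relation to the resultant vector.** For $k=N$, shift $E$ by $\operatorname{tr}Z/N$, so that

$$
P=E^N+\sum_{r=2}^Nb_r(\lambda)E^{N-r}.
$$

The last component of $\Phi$ is $N!\,E$. The $E$-dependent terms in the other components can therefore be scaled continuously to zero without changing the zero set. Up to a fixed sign, $\mathcal W$ is thus the degree of $b=(b_2,\dots,b_N)$. The resultants of Ref. [4] are nonzero constant multiples of these coefficients.

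For $N=3$, the two components used in Ref. [3] are proportional to $4b_2^3+27b_3^2$ and $b_3$. Scaling the term $27b_3^2$ to zero leaves $(4b_2^3,b_3)$, which has the same degree as $(b_2,b_3)$.

**Proof of Eq. (4).** We use Bézout's inequality [13]: the number of irreducible components of the common complex zero set of several polynomials is at most the product of their degrees.

Enclose any finite collection of isolated real zeros in disjoint small balls. By Sard's theorem, $\Phi$ has an arbitrarily small real regular value $y$. The ball around a zero of charge $\mathcal W$ contains at least $|\mathcal W|$ solutions of $\Phi=y$. Each has a nonzero Jacobian and so is also isolated among complex solutions. Since $\partial_E^rP$ has total degree $N-r$ in $(E,\lambda)$, there are at most $N(N-1)\cdots(N-k+1)$ such solutions.

**Proof of Eq. (5).** The winding number on a surface is the signed count of the enclosed solutions of $b=y$, for a small regular value $y$. In the whole control space there are at most $2\cdot3\cdots N=N!$ solutions.

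If the traceless parts of the control matrices are linearly dependent, $b$ is constant along some direction. There are then no regular solutions, and the winding number is zero.

Otherwise $b_2=-\frac12\operatorname{tr}Z^2$, with $Z$ taken traceless, has a definite quadratic part. This also holds after the replacement $H\to iH$. Hence $b_2-y_2$ has a fixed sign on large spheres, and the total signed count is zero. At most $N!/2$ solutions have either sign, which proves the bound.

**Chiral three-mode systems.** Take $N=k=3$ with coherent controls, and suppose it is $iH$ that has a real characteristic polynomial. The cubic part of $b_3$ is then $i$ times the determinant of a Hermitian matrix. It must also be real, so it vanishes. Both $b_2$ and $b_3$ have degree at most two, and the argument for Eq. (4) gives at most four protected EP3s.

### S2. Bloch representation of the ring

Let $|j\rangle$ be the state with the excitation in mode $j$. Put $m_j=2j-N+1$ and $M=\mathrm{diag}(m_j)$. Then $Z=C-i\eta M$, where $C_{jl}=J_{j-l}$. The orthonormal states

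$$
|\tilde q\rangle=\frac{(-1)^q}{\sqrt N}\sum_je^{i\theta_qm_j}|j\rangle
$$

satisfy $C|\tilde q\rangle=\omega_q|\tilde q\rangle$ and $\langle\tilde q|M|\tilde q\rangle=0$.

Differentiating $\sum_je^{i\phi m_j}=\sin N\phi/\sin\phi$ at $\phi=\theta_{q'}-\theta_q\ne0$ gives

$$
\langle\tilde q|M|\tilde q'\rangle=\frac{i}{\sin(\theta_q-\theta_{q'})}.
$$

This proves Eq. (7). The matrix $Z$ is a Lax matrix of trigonometric Calogero–Moser type. The equally spaced spectrum of such matrices $K$ at equally spaced angles is classical [14].

In the mode basis, $Z$ is invariant under the reflection $j\to N-1-j$ combined with complex conjugation. This is the PT symmetry of the ring.

### S3. Reality of the control parameters

Take any $k$ distinct angles $\theta_1,\dots,\theta_k\in[0,\pi)$, and define the $k\times k$ matrix $K$ as in Eq. (7). For $x\in\mathbb C^k$ and $\eta>0$, write

$$
P_x(E)=\det[E-\mathrm{diag}(x)-\eta K]=E^k+\sum_{r=1}^kF_r(x)E^{k-r}. \tag{S1}
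$$

In this section $m_j=2j-k+1$ with $j=0,\dots,k-1$, and $M=\mathrm{diag}(m_j)$.

**Theorem (Mukhin, Tarasov and Varchenko [11], Theorem 1.1).** Let $f_a(E)=p_a(E)e^{\beta_aE}$, $a=1,\dots,k$, be linearly independent, with complex polynomials $p_a$ and real exponents $\beta_a$. Suppose that

$$
\det[f_a(E+i\eta m_j)]=c\,W(E)\,e^{E\sum_a\beta_a},
$$

where $c\neq0$ and $W$ is a monic polynomial with real coefficients, all of whose roots satisfy $|\mathrm{Im}\,E|\le\eta$. Then the span of the $f_a$ has a basis of functions of the same form with real polynomials.

The following matrix statement is a special case of their theorem. We give the reduction to fix conventions.

**Lemma 1.** If $P_x$ has real coefficients and all its roots satisfy $|\mathrm{Im}\,E|<\eta$, then $x$ is real.

*Proof.* Define

$$
d_a=\sum_{b\ne a}\cot(\theta_a-\theta_b),\qquad c_a=x_a+\eta d_a,\qquad f_a(E)=(E-c_a)e^{\theta_aE/\eta}.
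$$

The matrix $V_{aj}=e^{i\theta_am_j}$ is a Vandermonde matrix in the distinct numbers $e^{2i\theta_a}$, up to nonzero row factors, so it is invertible. Direct substitution gives

$$
\det[f_a(E+i\eta m_j)]=e^{E\sum_a\theta_a/\eta}\,\det V\,\det[E-\mathrm{diag}(c)+\eta D],\qquad D=iVMV^{-1}. \tag{S2}
$$

For a linear combination of the functions $e^{i\theta m_j}$, the matrix $D$ maps the values at the points $\theta_a$ to the derivatives at those points. The Lagrange basis of this function space is

$$
\ell_b(\theta)=\sigma_b^{-1}\prod_{e\ne b}\sin(\theta-\theta_e),\qquad \sigma_b=\prod_{e\ne b}\sin(\theta_b-\theta_e).
$$

Hence $D_{ab}=\ell_b'(\theta_a)=\sigma_aK_{ab}/\sigma_b$ for $a\neq b$, and $D_{aa}=d_a$. After conjugation by $\mathrm{diag}(\sigma)$, the last determinant in Eq. (S2) becomes $\det[E-\mathrm{diag}(x)+\eta K]$. This equals $P_x(E)$ because $K^{T}=-K$.

The theorem therefore applies. Since the exponents are distinct, every member of the real basis is a multiple of one $f_a$. Thus each $c_a$ is real, and so is each $x_a$. ∎

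### S4. Counting and labeling the EPs of maximal order

The highest-degree part of $F_r$ is $(-1)^re_r(x)$, where $e_r$ is the elementary symmetric polynomial. The $e_r$ vanish simultaneously only at $x=0$. Hence $F:\mathbb C^k\to\mathbb C^k$ is proper, and every fiber has $k!$ points counted with multiplicity [10].

Let $\Omega\subset\mathbb R^k$ be the open set of coefficient vectors whose polynomial has all its roots in $|\mathrm{Im}\,E|<\eta$. It contains the origin, and by Lemma 1 every fiber over $\Omega$ is real. We next show that these fibers have no multiple points. This is an instance of the known principle that maps with only real fibers are unramified [15]; see also Ref. [16] for Wronski maps. We include a short direct proof.

**Lemma 2.** The Jacobian of $F$ is nonzero at every point of $F^{-1}(\Omega)$.

*Proof.* Let $F(x^0)=y^0\in\Omega$. Choose a complex neighborhood $U$ of $x^0$ that contains no other point of this fiber and that $F$ maps properly onto a ball around $y^0$. Define

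$$
\tau(y)=\sum_{x\in U,\ F(x)=y}\ \sum_a(x_a-x_a^0)^2,
$$

with preimages counted with multiplicity. As the trace of a holomorphic function under a finite map, $\tau$ is holomorphic [17].

For real $y$ near $y^0$, all preimages are real, so $\tau(y)\ge0=\tau(y^0)$. The gradient of $\tau$ therefore vanishes at $y^0$, and $\tau(y)\le B\|y-y^0\|^2$ for some constant $B$.

A real $x$ near $x^0$ is one of the preimages of the real point $F(x)$. Hence

$$
\|x-x^0\|^2\le B\,\|F(x)-F(x^0)\|^2 .
$$

The real Jacobian matrix at $x^0$ thus has no kernel. ∎

It follows that $F^{-1}(\Omega)\to\Omega$ is a covering with $k!$ sheets. In particular, $F^{-1}(0)$ consists of $k!$ distinct real points.

**Labels.** Fix real numbers $\nu_1>\dots>\nu_k$ with zero sum. The path of polynomials $\prod_a(E-s\nu_a)$, $s\ge0$, lies in $\Omega$. It lifts to $k!$ disjoint curves $x(s)$, one from each point of $F^{-1}(0)$.

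For $s>0$, the vector $z=x/s$ solves the same problem with roots $\nu_a$ and with $\eta$ replaced by $\eta/s$. At $\eta=0$ the solutions are the $k!$ points $z_a=\nu_{w(a)}$. Their Jacobians are

$$
\det\frac{\partial F}{\partial z}=\epsilon_k\prod_{a<b}(z_a-z_b), \tag{S3}
$$

where the sign $\epsilon_k$ depends only on $k$. These are nonzero, so each solution continues uniquely to small $\eta/s$, and the $k!$ continuations exhaust the fiber. Each permutation therefore labels exactly one curve.

Rescaling by $s$ multiplies the Jacobian by a positive factor, and by Lemma 2 the Jacobian never vanishes along a curve. Its sign at $s=0$ is therefore $\epsilon_k\operatorname{sgn}w$.

**Charges.** Let $\mathbf 1=(1,\dots,1)$. Since $P_x(E)=P_{x-E\mathbf 1}(0)$, we have

$$
\partial_E^rP_x(E)=r!\,F_{k-r}(x-E\mathbf 1),\qquad r=0,\dots,k-1. \tag{S4}
$$

For the ring, take $k=N$ and $x=\omega$ with $\sum_q\omega_q=0$. The map $(E,\omega)\mapsto\omega-E\mathbf 1$ is a linear isomorphism onto $\mathbb R^N$, so $\Phi$ equals $F$ up to invertible linear maps. It thus has exactly $N!$ zeros. They are all regular, and their charges are $\operatorname{sgn}w$ up to one common sign.

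At each zero $Z$ is nilpotent, so $\operatorname{tr}Z^2=0$. This gives

$$
\sum_q\omega_q^2=\eta^2\operatorname{tr}M^2=\eta^2N(N^2-1)/3 .
$$

Parseval's identity turns this into the sphere stated in (i). Statements (i) and (ii) are proved.

### S5. EPs of lower order

Fix $\Delta$ in Eq. (9). For each $k$-element subset $T\subset\{0,\dots,N-1\}$ there is a unique point $(E_T,\lambda_T)$ such that, as polynomials in $q$,

$$
\omega_q(\lambda_T)-E_T=\Delta\prod_{t\in T}(q-t).
$$

Different subsets give different points. At $(E_T,\lambda_T)$, exactly the levels in $T$ of the lossless ring have energy $E_T$.

Put $(E,\lambda)=(E_T,\lambda_T)+\eta(\varepsilon,\xi)$. For $q\in T$ we then have

$$
\omega_q-E=\eta z_q,\qquad z_q=\sum_{m=1}^{k-1}\xi_mq^m-\varepsilon .
$$

The map $(\varepsilon,\xi)\mapsto(z_q)_{q\in T}$ is invertible, by the Vandermonde determinant.

The $k$ rows of $E-Z$ indexed by $T$ are divisible by $\eta$, so $\tilde P=\eta^{-k}P$ is a polynomial in $(\varepsilon,\xi,\eta)$. At $\eta=0$ the remaining rows contain only their diagonal entries. Therefore

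$$
\tilde P\big|_{\eta=0}=c_T\det[-\mathrm{diag}(z)-K_T],\qquad c_T=\prod_{q\notin T}\big[E_T-\omega_q(\lambda_T)\big]\ne0, \tag{S5}
$$

where $K_T$ is the principal submatrix of $K$ on $T$.

The matrix $K_T$ has the form treated in Secs. S3 and S4, with the angles $\theta_q$, $q\in T$. Apply those results with $\eta=1$. By Eq. (S4), the map $(\tilde P,\partial_\varepsilon\tilde P,\dots,\partial_\varepsilon^{k-1}\tilde P)$ has $k!$ regular real zeros at $\eta=0$. They persist for small $\eta>0$ by the implicit function theorem. Since $\partial_E^rP=\eta^{k-r}\partial_\varepsilon^r\tilde P$, they are regular zeros of $\Phi$.

For small $\eta$ the clusters belonging to different $T$ are disjoint. We obtain $\binom Nk k!=N!/(N-k)!$ regular zeros. This equals the product of the degrees, so Bézout's inequality excludes any other zero, real or complex. Statement (iii) is proved.

### S6. Systems with an additional spectral symmetry

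Suppose that $P$ is real and also satisfies $P(-E)=(-1)^NP(E)$. With $n=\lfloor N/2\rfloor$ affine controls, an EP$N$ is a zero of $(b_2,b_4,\dots,b_{2n})$. The argument of Sec. S1 bounds the number of protected zeros by $2\cdot4\cdots2n=2^nn!$.

For the ring, define the involution $\omega'_q=-\omega_{N-1-q}$. Reversing the Bloch index changes the sign of $K$, so

$$
P(E;\omega')=(-1)^NP(-E;\omega).
$$

The $n$-dimensional subspace $\omega'=\omega$ therefore has the required symmetry.

Choose $\nu_{N-1-q}=-\nu_q$ in statement (ii). The involution then maps the curve labeled $w$ to the curve labeled $w_0ww_0$, where $w_0(q)=N-1-q$. An EP$N$ lies in the subspace exactly when $w$ commutes with $w_0$, and there are $2^nn!$ such permutations.

These zeros remain regular within the subspace. Indeed, the invertible Jacobian of $F$ intertwines the involution with $F_r\to(-1)^rF_r$, so it restricts to an isomorphism between the fixed subspaces. The bound is thus attained.

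### S7. Extraction of the characteristic polynomial and nonclassicality

Let $S$ be the cyclic shift, $S|j\rangle=|j+1\bmod N\rangle$, and let $|0\rangle$ denote the state $|j=0\rangle$. The shift commutes with the couplings. It lowers every decay rate by $\kappa$, except at the point where the loss profile wraps around. Explicitly,

$$
SH_{\rm NH}S^{-1}=H_{\rm NH}+\frac{i\kappa}{2}-\frac{iN\kappa}{2}|0\rangle\langle0|. \tag{S6}
$$

This is a form of the rank-one relation familiar from Calogero–Moser systems [18]. With $G(E)=\langle0|(E-H_{\rm NH})^{-1}|0\rangle$, the matrix determinant lemma gives

$$
\frac{Q(E+i\kappa/2)}{Q(E)}=1+\frac{iN\kappa}{2}\,G(E). \tag{S7}
$$

The master equation has jump operators $\sqrt{j\kappa}\,a_j$. With at most one excitation present, jumps feed only the vacuum population. The coherence between the vacuum and the single-excitation subspace therefore evolves under $H_{\rm NH}$ alone, and

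$$
A(t)=\langle0|e^{-iH_{\rm NH}t}|0\rangle .
$$

Since the system is passive, $Q$ has no zeros with $\mathrm{Im}\,E>0$. In that half-plane $G(E)=-i\int_0^\infty e^{iEt}A(t)\,dt$. At $E=il\kappa/2$, the right side of Eq. (S7) is therefore $1+N\bar A_l/l$. Multiplying these relations for $l=1,\dots,m$ proves Eq. (12).

At an EP$N$ we have $Q=(E-E_c)^N$. Expanding Eq. (S7) in powers of $1/(E-E_c)$ gives

$$
\langle0|Z^m|0\rangle=\frac1N\binom N{m+1}\left(\frac{i\kappa}2\right)^m. \tag{S8}
$$

Inserting this into $e^{-iH_{\rm NH}t}=e^{-iE_ct}e^{-iZt}$ proves Eq. (13).

The range of $Z^{N-1}$ is spanned by the normalized coalesced eigenvector $\psi$. Equation (S8) with $m=N-1$ shows that $\psi_0\neq0$, and PT symmetry gives $|\psi_{N-1}|=|\psi_0|$. Modes $0$ and $N-1$ thus have concurrence $2|\psi_0|^2>0$, which proves the entanglement claim of Sec. II D.

For $N=3$ and $J_1=\pm i\kappa/(2\sqrt3)$, direct substitution gives $\psi\propto(1,\,1\pm\sqrt3,\,1)$. The other four EP3s follow from $J_1\to e^{\pm2\pi i/3}J_1$, which changes only the phases of the amplitudes.

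## References

1. E. J. Bergholtz, J. C. Budich, and F. K. Kunst, Rev. Mod. Phys. **93**, 015005 (2021).
2. P. Delplace, T. Yoshida, and Y. Hatsugai, Phys. Rev. Lett. **127**, 186602 (2021).
3. P.-R. Han et al., *Measuring topological invariants for higher-order exceptional points in quantum three-mode systems*, arXiv:2402.02839.
4. T. Yoshida, J. L. K. König, L. Rødland, E. J. Bergholtz, and M. Stålhammar, Phys. Rev. Res. **7**, L012021 (2025).
5. M. Stålhammar and L. Rødland, *Abelian spectral topology of multifold exceptional points*, arXiv:2412.15323.
6. T. Yoshida, *Nonlinear frequency-momentum topology and doubling of multifold exceptional points*, arXiv:2604.00366.
7. J. L. K. König, L. Rødland, and M. Stålhammar, *Stratification topology of non-Hermitian degeneracies: A universal degree and its shadows*, arXiv:2612.17533.
8. G. Frank, A. Pályi, G. Pintér, and D. Varjas, *Multifold degeneracy points of quantum systems and singularities of matrix varieties*, arXiv:2507.17485.
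9. M. Znojil, arXiv:2507.09567 and arXiv:2603.13141.
10. S. Friedland, Linear Algebra Appl. **17**, 15 (1977).
11. E. Mukhin, V. Tarasov, and A. Varchenko, *Reality property of discrete Wronski map with imaginary step*, Lett. Math. Phys. **100**, 151 (2012); arXiv:1102.5368.
12. P. Roushan et al., Nat. Phys. **13**, 146 (2017).
13. W. Fulton, *Intersection Theory*, 2nd ed. (Springer, 1998), Sec. 12.3.
14. F. Calogero and A. M. Perelomov, Linear Algebra Appl. **25**, 91 (1979).
15. M. Kummer and E. Shamovich, J. Algebraic Geom. **29**, 167 (2020).
16. E. Mukhin, V. Tarasov, and A. Varchenko, Transform. Groups **19**, 861 (2014).
17. P. Griffiths and J. Harris, *Principles of Algebraic Geometry* (Wiley, 1978), Chap. 5.
18. D. Kazhdan, B. Kostant, and S. Sternberg, Commun. Pure Appl. Math. **31**, 481 (1978).
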